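# Effective embeddings over toral relatively hyperbolic groups, and why a finite list is necessary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a toral relatively hyperbolic group $\Gamma$ and a finitely presented group $G$, we construct algorithmically finitely many homomorphisms from $G$ to iterated centralizer extensions of $\Gamma$. One of them is injective if $G$ is fully residually $\Gamma$, and their product is injective if $G$ is residually $\Gamma$. This was known for torsion-free hyperbolic $\Gamma$. We then prove that the list cannot be replaced by a single embedding, or by a list of bounded length, even for one fixed torsion-free hyperbolic group $\Gamma$ and for hyperbolic subgroups $G$ of $\Gamma$.

## 1. Introduction

A group $G$ is *residually* $\Gamma$ if each of its non-trivial elements survives under some homomorphism to $\Gamma$. It is *fully residually* $\Gamma$, or *discriminated* by $\Gamma$, if any finitely many non-trivial elements survive under a common homomorphism.

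Kharlampovich and Myasnikov [KM12] showed that, for toral relatively hyperbolic $\Gamma$, every finitely generated group discriminated by $\Gamma$ embeds into a group obtained from $\Gamma$ by extensions of centralizers. Their proof is not effective, which leaves the following question.

**Problem.** Can such an embedding be computed from a finite presentation of $G$?

The answer is yes when $\Gamma$ is free [KM98]. For torsion-free hyperbolic $\Gamma$, Kharlampovich and Macdonald [KM13, Theorem 3.21] compute a finite list of homomorphisms that contains an embedding, and remark that they know no way to pick one out. Bumagin and Macdonald [BM] compute an embedding when $\Gamma$ is in addition locally quasi-convex. Further effective results over torsion-free hyperbolic groups include the covers of Hom-diagrams in [KMT] and the enumeration of $\Gamma$-limit groups in [GW].

We prove two theorems. The first extends the algorithm of [KM13] to the full generality of [KM12]: it works for every toral relatively hyperbolic group, uniformly in $\Gamma$ (Theorem 3.7).

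The second shows that the finite ambiguity cannot be removed, so the Problem has a negative answer (Theorem 4.4). For a suitable torsion-free hyperbolic group $\Gamma$, no algorithm computes an embedding, even when $G$ is promised to be a hyperbolic group that embeds in $\Gamma$ itself. Any algorithm that returns a list must sometimes return exponentially many maps in terms of the number of generators and relators of $G$. We also determine exactly which oracles suffice to select an embedding (Corollary 4.5). We do not treat groups $\Gamma$ with torsion.

The first theorem follows the plan of [KM13], which is to lift equations to a free group and push their solutions back down. Two further steps are needed. Dahmani's canonical representatives lift equations only to a free product of abelian groups, and in §2 we pass from there to a free group at the cost of extending centralizers. In §3 we give a direct treatment of quadratic equations over the resulting groups. The second theorem is proved in §4, where its sources are credited.

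### 1.1 Algebraic geometry over groups

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, and compose maps from right to left. For a finite system of equations $S\subset K*F(X)$ over a group $K$, put $K_S=(K*F(X))/\langle\langle S\rangle\rangle$. A *$K$-homomorphism* is one that is the identity on $K$. Solutions of $S$ are the $K$-homomorphisms $K_S\to K$. Given $\pi:K\to H$, we obtain a system $\pi(S)$ over $H$, and each solution $\sigma$ of $S$ induces a solution $\bar\sigma$ of $\pi(S)$.

A finite family of homomorphisms $q_i$ defined on $G$ *dominates* a set $W$ of homomorphisms defined on $G$ if, for each $w\in W$, there is $i$ with $\ker q_i\subset\ker w$.

### 1.2 Toral relatively hyperbolic groups

We call a group *toral* if it is non-abelian, torsion-free, and hyperbolic relative to finitely many finitely generated abelian subgroups. (For abelian $\Gamma$ our questions are linear algebra.) To *extend the centralizer* of $1\ne u\in H$ is to form
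$$\langle H,t\mid [t,C_H(u)]=1\rangle .$$
An *ICE of $H$* is a group obtained from $H$ by finitely many such steps. Killing the new stable letters gives its *standard retraction* onto $H$.

We use the following known facts about a toral group $H$; see [Dah03, Dah08, DG, KM12] and [KM13, Lemma 1.2].

- Centralizers of non-trivial elements are abelian and malnormal. Hence commutation is transitive on $H\setminus\{1\}$, roots are unique, and virtually abelian subgroups are abelian.
- Every ICE of $H$ is toral and is discriminated by its retractions onto $H$.
- From a finite presentation of $H$ one can find its peripheral subgroups, solve its word problem, and compute centralizers.

Transitivity has the following consequence. If we successively extend the centralizers of $u_1,\dots,u_k\in H$ in an ICE $H'$ of $H$, then any retraction $H'\to H$ extends by $t_j\mapsto a_j$, for arbitrary $a_j\in C_H(u_j)$.

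**Lemma 1.1.** *For toral $H$, one can compute $H$-embeddings of $H*\mathbb Z$ and $H*\mathbb Z^k$ into ICEs of $H$.*

*Proof* (compare [KM13, Lemma 3.11]). Choose non-commuting $u,v\in H$, extend the centralizer of $u$, and put $w=tvtvt$. Write out a reduced word of $H*\langle w\rangle$. Pinches occur only in subwords $w^{\mp1}hw^{\pm1}$ with $1\ne h\in C_H(u)$. Removing such a pinch leaves $h^{v^{\pm1}}\notin C_H(u)$ between the next two stable letters. So the middle $t$ of each $w$ survives, and Britton's lemma shows that $H*\langle w\rangle$ embeds.

Next, a $k$-fold extension $K$ of one centralizer of $H$ contains $\mathbb Z^k$, and $H*\mathbb Z^k\cong\langle H,(\mathbb Z^k)^w\rangle\le K*\langle w\rangle$. ∎

## 2. Reduction to systems of equations over free groups

After adding variables, any finite system consists of *triangular* equations $z_1z_2z_3=1$ and *constant* equations $z=a$. Indices in a triangular equation are read modulo 3.

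Let $\Gamma$ be toral. Let $P$ be the free product of its peripheral subgroups and the free group on its generators, and let $\pi:P\to\Gamma$ be the natural map. Dahmani's extension of the canonical representatives of Rips and Sela gives the following.

**Proposition 2.1** ([Dah09, §3]; see also [KMTV, §4]). *Given such a system over $\Gamma$, one can compute a finite set $\mathcal C\subset P$ with this property. Every solution has a lift $z\mapsto\tilde z\in P$ such that $\tilde z\in\mathcal C$ for each constant equation, while for each triangular equation*
$$\tilde z_k=l_kc_kl_{k+1}^{-1}\quad(k=1,2,3),\qquad l_k\in P,\quad c_k\in\mathcal C,\quad \pi(c_1c_2c_3)=1 .$$

**Lemma 2.2.** *Given a toral group $\Gamma$ and a finite system $S$ over it, one can compute finitely many tuples, each consisting of*

- *an ICE $\Gamma'$ of $\Gamma$ and an epimorphism $\pi':F\to\Gamma'$ from a free group of finite rank,*
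- *a finite system $S'$ over $F$,*
- *a $\Gamma$-homomorphism $\eta:\Gamma_S\to\Gamma'_{\pi'(S')}$,*

*such that every solution of $S$ equals $r\circ\bar\sigma\circ\eta$ for one of these tuples, some solution $\sigma$ of $S'$ in $F$, and some retraction $r:\Gamma'\to\Gamma$.*

*Proof.* Each choice of the elements $c_k$ and of lifts of the constants in Proposition 2.1 gives a system $S^*$ over $P$. The equations $S$ are formal consequences of $\pi(S^*)$, and every solution of $S$ comes from a solution of some $S^*$. Fix $S^*$.

The group $P$ is a free product of free abelian groups $A_1,\dots,A_s$. Rewrite $S^*$ using triangular equations and constant equations $z=a$, where each $a$ is a non-trivial element of a factor.

Let $\Phi$ be the free group whose basis contains one element from each pair $a^{\pm1}$ of non-trivial elements of the factors. Normal forms give a section $g\mapsto\hat g$ of the evaluation map $\Phi\to P$. If $g_1g_2g_3=1$ in $P$, then in $\Phi$ we have
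$$\hat g_k=l_ke_kl_{k+1}^{-1},$$
where either all $e_k$ are trivial, or they are letters from one factor whose product in that factor is $1$.

For a solution of $S^*$, let $B$ be the set of basis letters that occur, up to inversion, among the $e_k$ or the constants. Its size is bounded in terms of $S^*$. Regard the elements of $B$ as symbols, and record which factor each belongs to and which of them occur as which $e_k$ and constants. There are finitely many such *patterns*. Each pattern defines two systems:

- the system $S'$ with equations $z_k=l_ke_kl_{k+1}^{-1}$ and $z=b^{\pm1}$, whose constants are the symbols $b\in B$;
- a linear system $\mathcal L$ with equations $e_1e_2e_3=1$ and $b^{\pm1}=a$, for the values of the symbols in their factors.

Discard the pattern if $\mathcal L$ has no solution. Otherwise, since the factors are free abelian, we can compute its general solution in the form
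$$\beta(b)=\beta_0(b)\prod_j a_j^{\lambda_j(b)} .$$
Here each parameter $a_j$ ranges over a factor $A_{i(j)}$, and $\lambda_j$ is an integer solution of the homogeneous system, supported on the symbols of that factor.

For each $j$, extend the centralizer of a non-trivial element of $\pi(A_{i(j)})$ with a stable letter $t_j$. If $\pi(A_{i(j)})=1$, put $t_j=1$. Call the resulting group $\Gamma'$. Let $F$ be free on $B$ and a generating set of $\Gamma'$, and let $\pi'$ be the natural map on the latter, with
$$\pi'(b)=\pi(\beta_0(b))\prod_j t_j^{\lambda_j(b)} .$$
The letters $t_j$ attached to a factor commute with one another and with the image of that factor. So the elements $\pi'(b)$ satisfy $\pi(\mathcal L)$. Consequently $\pi'(S')$ formally implies $\pi(S^*)$, and this defines $\eta$.

Finally, take a solution of $S^*$ with this pattern, and let $a_j$ be its parameters. Map $\Phi$ to $F$ by sending letters of $B$ to their symbols, and every other letter $a$ to a word representing $\pi(a)$. This gives a solution $\sigma$ of $S'$. The retraction $r:t_j\mapsto\pi(a_j)$ recovers the original solution in $\Gamma$. ∎

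## 3. Embedding into extensions of centralizers

Throughout this section $H$ is toral. We begin with the generalized double argument of [CG].

**Lemma 3.1.** *Let $p:G\to H$ be a homomorphism. In either situation below, extend the centralizer of $p(c)$ with stable letter $t$.*

*(a) Suppose $G=K_1*_AK_2$, that $p$ is injective on $K_1$ and $K_2$, and that $A=C_{K_1}(c)=C_{K_2}(c)$ with $c\neq1$. Then conjugating $p|_{K_2}$ by $t$ gives an embedding of $G$.*

*(b) Suppose $G$ is an HNN extension of $K$ with $A^s=A'$, that $p$ is injective on $K$, and that $A=C_K(c)$ and $A'=C_K(c^s)$ with $c\ne1$. Then replacing $p(s)$ by $t\,p(s)$ gives an embedding of $G$.*

*Proof.* An element of a vertex group lies in the relevant edge group exactly when its image commutes with $p(c)$, or with $p(c^s)$ in the case of $A'$. Thus reduced words map to reduced words, and Britton's lemma applies. ∎

### 3.1 Planar groups

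A *planar group* with $n\ge3$ *factors* is a group
$$D=(D_1*\dots*D_n)/\langle\langle d_1\cdots d_n\rangle\rangle,$$
where each $D_i$ is free abelian of finite rank and $1\ne d_i\in D_i$. Indices are cyclic.

Such a group is obtained by amalgamating the $D_i$ to the boundary subgroups of an $n$-holed sphere. Those boundary subgroups form a malnormal family, so the Bass–Serre tree shows that the $D_i$ do too: $D_i\cap D_j^g\ne1$ forces $i=j$ and $g\in D_i$.

A *deformation* of $p:D\to H$ is a homomorphism from $D$ to an ICE of $H$ that equals $p^{h_i}$ on each $D_i$, where the $h_i$ are given elements killed by the standard retraction. The map $p$ factors through each of its deformations, so deforming never enlarges the kernel.

If $p(d_id_{i+1})\ne1$, we may extend its centralizer and conjugate $p$ on $D_i$ and $D_{i+1}$ by the new letter. We call this deformation the *twist at $(i,i+1)$*.

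**Lemma 3.2.** *Suppose that $n\ge4$, that $p:D\to H$ is injective on every $D_i$, and that $p(D)$ is non-abelian. Then one can compute an injective deformation of $p$.*

*Proof.* We first arrange that no two adjacent elements $p(d_i)$ commute. By transitivity, some adjacent pair does not commute. If another adjacent pair does, choose $i$ such that $p(d_i)$ commutes with $p(d_{i-1})$ but not with $p(d_{i+1})$. Neither $p(d_i)$ nor $p(d_{i-1})$ centralizes $p(d_id_{i+1})$. By Britton's lemma, the images of $d_{i-1}$ and $d_i$ no longer commute after the twist at $(i,i+1)$. Non-commuting pairs stay non-commuting, so repeating this step achieves our aim.

Now use the splitting
$$D=(D_1*D_2)*_{\langle e\rangle}(D_3*\dots*D_n),\qquad e=d_1d_2=(d_3\cdots d_n)^{-1}.$$
The element $e$ generates its own centralizer on both sides. By Lemma 3.1(a), it suffices to make $p$ injective on both sides.

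If $n=4$, every $p(D_i)$ meets the common centralizer of $p(d_2d_3)$ and $p(d_4d_1)$ trivially. By Britton's lemma, the twist at $(2,3)$ is injective on $D_1*D_2$ and on $D_3*D_4$.

If $n\ge5$, then $D_3*\dots*D_n$ is planar with the $n-1$ factors $\langle e\rangle,D_3,\dots,D_n$, and the restriction of $p$ satisfies the hypotheses. By induction it has an injective deformation. Extend this to $D$ by conjugating $D_1$ and $D_2$ by the element that conjugates $e$. Repeat with the pair $(3,4)$ in place of $(1,2)$. The result is injective on $D_1*D_2$ as well. ∎

### 3.2 Quadratic equations

Let $\Sigma$ be a compact connected surface with $m\ge0$ boundary components. Its fundamental group $Q$ has the standard defining relator
$$\prod_i[x_i,y_i]\;b_1\cdots b_m\qquad\text{or}\qquad \prod_i x_i^2\;b_1\cdots b_m .$$
For $c_1,\dots,c_m\in H$, put
$$T=\langle H*Q,\ z_1,\dots,z_m\mid c_j^{z_j}=b_j\rangle .$$
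Retractions $T\to H$ are the solutions of the corresponding quadratic equation. The next lemma is a form of [KM12, Theorem 4.1]. We include a proof that exhibits the algorithm.

**Lemma 3.3.** *Suppose that $\chi(\Sigma)\le-2$ or $\Sigma$ is a once-punctured torus, and that all $c_j\ne1$. Given a retraction $\rho:T\to H$ with $\rho(Q)$ non-abelian, one can compute an $H$-embedding of $T$ into an ICE of $H$.*

*Proof.* Put $A_j=C_H(c_j)$. Form $\hat Q$ from $Q$ by amalgamating a copy $\hat A_j$ of $A_j$ along $b_j=c_j$, for each $j$. Then $T$ is the HNN extension of $H*\hat Q$ in which $z_j$ conjugates $A_j$ to $\hat A_j$.

*Step 1: a planar subgroup.* We find a planar group $D\le\hat Q$ with $n=2-\chi(\Sigma)$ factors, such that $\rho$ is injective on each factor and $\rho(D)$ is non-abelian.

Suppose $\Sigma$ is orientable. Whenever $\rho(x_i)=1$, replace this value by a non-trivial element commuting with $\rho(y_i)$. This gives another retraction with non-abelian image of $Q$. Let $D$ have the factors $\langle x_i\rangle$, $\langle x_i^{y_i}\rangle$ and $\hat A_j$. Then $\hat Q$ is an HNN extension of $D$ with stable letters $y_i$. If $\rho(D)$ were abelian, malnormality would put every $\rho(y_i)$ in the same centralizer, a contradiction.

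Suppose $\Sigma$ is non-orientable. Then $D=\hat Q$ is itself planar, with factors $\langle x_i\rangle$ and $\hat A_j$. If $\rho$ kills some $x_i$, choose one for which the cyclically next term $h$ of the relator is not killed. With $x'=x_ih$ we have
$$x_i^2h=x'^2(h^{-1})^{x'} .$$
Replace $\langle x_i\rangle$ by $\langle x'\rangle$, and the next factor by its conjugate under $x'$. This is a new planar presentation with fewer killed factors. Repeat until none is killed.

In both cases $T$ is obtained from $H*D$ by successive HNN extensions. Each identifies a factor of $D$ with another factor or with some $A_j$, and each factor is used at most once.

*Step 2: embedding $H*D$.* If $n\ge4$, Lemma 3.2 gives an injective deformation of $\rho|_D$. It extends to $\hat Q$ by multiplying the images of the $y_i$ by the appropriate conjugators.

For the punctured torus, $D=\langle x_1\rangle*\hat A_1$. Put $a=\rho(x_1)$ and $v=\rho(y_1)$. Extend the centralizer of $v$, and change the image of $x_1$ to $ta$. This preserves the commutator $[a,v]=(v^a)^{-1}v$. That commutator commutes with neither $v$ nor $v^a$, by malnormality. Hence $\rho(\hat A_1)$ meets both their centralizers trivially, and Britton's lemma shows that the new map is injective on $D$.

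In either case we have a map from $\hat Q$ to an ICE $H'$ that is injective on $D$ and agrees with $\rho$ on each $\hat A_j$ up to a known conjugation. Conjugate it by $w$ in $H'*\langle w\rangle$ and apply Lemma 1.1. Sending the $z_j$ to the resulting conjugators gives an $H$-homomorphism from $T$ to an ICE that is injective on $H*D$.

*Step 3: the stable letters.* Apply Lemma 3.1(b) to the stable letters one at a time. To check its hypothesis, let $K$ be the group built so far. It acts on a Bass–Serre tree whose vertex groups are conjugates of $H$ and $D$, and no two $H$-vertices are adjacent.

Since the factors form a malnormal family, a non-trivial element fixes at most one edge at each $D$-vertex. A non-trivial element of an unused factor therefore fixes a single vertex, and $c_j$ fixes exactly one $H$-vertex. Their centralizers in $K$ fix these vertices, so they are that factor and $A_j$, respectively. ∎

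Two non-commuting elements of $H$ need not generate a free group, so for the remaining surfaces we do not try to embed $T$. Domination is enough.

For a retraction $\rho_0:T\to H$, let $W(\rho_0)$ be the set of retractions whose restriction to $Q$ is conjugate to $\rho_0\circ f$, for some automorphism $f$ of $Q$ induced by a homeomorphism of $\Sigma$ fixing the boundary pointwise.

**Proposition 3.4.** *For any $\Sigma$, any $c_j$ and any $\rho_0$, one can compute finitely many $H$-homomorphisms from $T$ to ICEs of $H$ that dominate $W(\rho_0)$.*

*Proof.* If $c_j=1$, then $T=\bar T*\langle z_j\rangle$, where $\bar T$ corresponds to the surface with that boundary component capped by a disc. Homeomorphisms extend over the disc. A dominating family for $\bar T$ thus gives one for $T$, by taking free products with $\langle z_j\rangle$ and applying Lemma 1.1. So assume all $c_j\ne1$.

We use the following observation repeatedly.

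> $(*)$ Given an $H$-homomorphism $q$ from $T$ to an ICE $H'$, one can compute a single map that dominates all retractions $\rho$ for which $\rho|_Q$ is conjugate to $(r\circ q)|_Q$ for some retraction $r:H'\to H$.

Indeed, if $g$ is the conjugator, then $\rho(z_j)=a_j\,r(q(z_j))\,g$ with $a_j\in C_H(c_j)$. Extend the centralizers of the $c_j$ by letters $t_j$, and add a free letter $w$. Then $\rho$ factors through the map that equals $q^w$ on $Q$ and sends $z_j$ to $t_jq(z_j)w$. Now apply Lemma 1.1.

*Case 1: $\rho_0(Q)$ is abelian.* Then $\rho(Q)$ is abelian for all $\rho\in W(\rho_0)$. If $m=0$, these maps all factor through $H*\mathbb Z^k$, where $\mathbb Z^k$ is the largest free abelian quotient of $Q$.

If $m>0$, conjugate $\rho|_Q$ so that $\rho(b_1)=\rho_0(b_1)$. Both images of $Q$ then lie in the centralizer $A$ of this element. By malnormality, $\rho(b_j)=\rho_0(b_j)$ for all $j$. So $\rho|_Q$ is the pointwise product of $\rho_0|_Q$ with a homomorphism $Q\to A$ that kills the $b_j$.

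Let $\lambda:Q\to\mathbb Z^k$ be the largest free abelian quotient killing the $b_j$. Identify $\mathbb Z^k$ with $\langle t_1,\dots,t_k\rangle$ in a $k$-fold extension of $A$. Apply $(*)$ to the map given by $\rho_0\cdot\lambda$ on $Q$ and by $\rho_0$ on the $z_j$.

From now on $\rho_0(Q)$ is non-abelian, so $\chi(\Sigma)<0$. Lemma 3.3 covers all but four surfaces. The facts about their mapping class groups used below are standard [Kor, Sch, Stu], and the finite lists involved are fixed once and for all.

*Case 2: a pair of pants or a twice-punctured projective plane.* The automorphisms $f$ lie in finitely many outer classes. Apply $(*)$ to an extension to $T$ of each $\rho_0\circ f$.

*Case 3: a once-punctured Klein bottle.* Write $Q=\langle x,y\rangle$ with boundary element $xyxy^{-1}$. The twist $\tau:(x,y)\mapsto(x,yx)$ generates a subgroup of finite index in the group of outer classes. So, up to conjugation, the maps $\rho_0\circ f$ have the form $\rho_i\circ\tau^k$ for finitely many $\rho_i$. Each $\rho_i(x)$ is non-trivial. Extend its centralizer and apply $(*)$ to the map $(x,y)\mapsto(\rho_i(x),\rho_i(y)t)$, which leaves the image of the boundary element unchanged.

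*Case 4: the closed non-orientable surface of genus 3.* Write $Q=\langle x,y,v\mid[x,y]=v^2\rangle$. Every homeomorphism preserves the conjugacy class of $v$ up to inversion. Put $c=\rho_0(v)$, which is non-trivial. Every member of $W(\rho_0)$ factors, by $v\mapsto(c^{\pm1})^z$, through one of the two groups
$$\langle H,x,y,z\mid [x,y]=(c^{\pm2})^z\rangle .$$
These equations have non-abelian solutions, given by $\rho_0$ and by $\rho_0$ with $x,y$ exchanged. Lemma 3.3 embeds both groups. ∎

### 3.3 NTQ systems

We recall the effective description of solutions over a non-abelian free group $F$. An *NTQ chain* is a sequence $F=G_{n+1}\le G_n\le\dots\le G_1$ in which $G_i$ is obtained from $G_{i+1}$ by adjoining a finite set $X$ subject to one of the following:

1. one standard quadratic equation with constants in $G_{i+1}$;
2. the elements of $X$ commute with each other and with a finite set $U$ generating an abelian centralizer in $G_{i+1}$;
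3. the elements of $X$ commute with each other;
4. no relation.

In form 1, the *canonical automorphisms* of $G_i$ fix $G_{i+1}$ pointwise and act on the surface subgroup, up to conjugation, by homeomorphisms fixing the boundary.

**Proposition 3.5** ([KM98, KM05]; see [KM13, Proposition 3.7]). *Given a finite system $S$ over $F$, one can compute finitely many NTQ chains, each with retractions $\pi_i:G_i\to G_{i+1}$ and an $F$-homomorphism $\mu:F_S\to G_1$, with the following property. Every solution of $S$ is, for one of these chains, of the form*
$$\rho_n\circ\dots\circ\rho_1\circ\mu,$$
*where each $\rho_i:G_i\to G_{i+1}$ is a retraction, and in form 1 it is $\pi_i$ precomposed with a canonical automorphism.*

**Proposition 3.6.** *Given an epimorphism $\pi:F\to H$ and a finite system $S$ over $F$, one can compute finitely many $H$-homomorphisms from $H_{\pi(S)}$ to ICEs of $H$ that dominate the maps $\bar\sigma$, where $\sigma$ ranges over the solutions of $S$ in $F$.*

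*Proof.* Fix a chain from Proposition 3.5. By descending induction on $i$, we construct finitely many maps from $G_i$ to ICEs of $H$ that extend $\pi$ and dominate all the compositions $\pi\circ\rho_n\circ\dots\circ\rho_i$. For $i=n+1$, take $\pi$.

Let $q:G_{i+1}\to H'$ be a map already constructed. It suffices to dominate the maps $q\circ\rho_i$ by extensions of $q$.

In forms 4 and 3, they factor through the natural map to $H'*F(X)$ or $H'*\mathbb Z^{|X|}$, and Lemma 1.1 applies. The same holds in form 2 if $q(U)=\{1\}$. Otherwise choose $u\in U$ with $q(u)\ne1$, extend its centralizer $|X|$ times, and send $X$ to the new letters.

In form 1, take the group $T$ over $H'$ whose constants are the images under $q$ of those in the equation. In the standard form the last constant, if there is one, has no conjugating variable. In that case define $\iota:G_i\to T$ by $q$ on $G_{i+1}$ and by
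$$x_k\mapsto z_mx_kz_m^{-1},\qquad y_k\mapsto z_my_kz_m^{-1},\qquad z_j\mapsto z_jz_m^{-1}.$$
If there are no constants, let $\iota$ be the natural map.

Each retraction $\rho:G_i\to G_{i+1}$ gives a retraction $\rho^*:T\to H'$, with $z_m\mapsto1$, such that $q\circ\rho=\rho^*\circ\iota$. Moreover $\rho_i^*\in W(\pi_i^*)$. Compose $\iota$ with the maps of Proposition 3.4. This completes the induction.

Precomposing with $\mu$ gives maps on $F_S$ that extend $\pi$. They descend to the quotient $H_{\pi(S)}$, where they still dominate. ∎

### 3.4 Embedding fully residually $\Gamma$ groups

**Theorem 3.7.** *There is an algorithm that, given finite presentations of a toral group $\Gamma$ and of a group $G$, constructs ICEs $H_1,\dots,H_n$ of $\Gamma$ and homomorphisms $\phi_i:G\to H_i$ that dominate $\operatorname{Hom}(G,\Gamma)$. In particular:*

1. *if $G$ is fully residually $\Gamma$, then some $\phi_i$ is injective;*
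2. *if $G$ is residually $\Gamma$, then $(\phi_1,\dots,\phi_n):G\to H_1\times\dots\times H_n$ is injective.*

*The same holds for $G=\Gamma_S$ with $S$ finite, using $\Gamma$-homomorphisms throughout.*

*Proof.* For $G=\Gamma_S$, apply Proposition 3.6 to each tuple from Lemma 2.2, and precompose the resulting maps with $\eta$. They dominate all maps $\bar\sigma\circ\eta$, hence all solutions of $S$. In the coefficient-free case, apply this to $\Gamma*G$ and restrict to $G$.

If each $\ker\phi_i$ contains some $g_i\ne1$, then every homomorphism to $\Gamma$ kills one of the $g_i$. This proves (1). An element of $\bigcap_i\ker\phi_i$ is killed by every homomorphism to $\Gamma$, which proves (2). ∎

## 4. Selecting an embedding

We construct groups that have just two candidate embeddings, each of which fails if a certain computation halts.

Simulating machines by arithmetic progressions goes back to Conway [Con], and realizing such machines in HNN extensions to Aanderaa and Cohen [AC]. Kazachkov [Kaz] recently used progression graphs to obtain free subgroups of right-angled Artin groups with undecidable membership. We obtain hyperbolicity by padding relations with elements of a normal subgroup, in the spirit of Rips [Rip]. We obtain rigidity by attaching rigid groups along malnormal subgroups, as in [GW, §2].

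We use the following form of the combination theorem [BF]: a finite graph of hyperbolic groups with quasi-convex edge groups has hyperbolic fundamental group if the action on the Bass–Serre tree is acylindrical.

### 4.1 Two maps of the integers

Let $\kappa_e$ be the $e$-th partial computable function, and put $X_\epsilon=\{e:\kappa_e(e)=\epsilon\}$ for $\epsilon\in\{0,1\}$. Fix a deterministic register machine, with states $0,\dots,s-1$, that on input $e$ halts in a state $h_\epsilon$ if $e\in X_\epsilon$, and otherwise runs forever.

Let $p_0,p_1,\dots$ be distinct primes. Encode state $\sigma$ with register contents $\nu_j$ by the integer $\sigma+s\prod_j p_j^{\nu_j}$, where the extra register $\nu_0$ counts steps. Increment, decrement and zero-test transitions of register $j$ become the rules
$$\sigma+sk\mapsto\sigma'+sp_0p_jk,\qquad \sigma+sp_jk\mapsto\sigma'+sp_0k,$$
$$\sigma+s(i+p_jk)\mapsto\sigma''+sp_0(i+p_jk)\quad(0<i<p_j),$$
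with $k\in\mathbb Z$. Adding the rule $h_\epsilon+sk\mapsto h_\epsilon+sk$ gives a partial map $f_\epsilon$ of $\mathbb Z$. It is defined on disjoint progressions by
$$f_\epsilon(\alpha_i+m_ik)=\beta_i+l_ik\qquad(1\le i\le r,\ k\in\mathbb Z),$$
where $r$ and the positive integers $m_i,l_i$ do not depend on $\epsilon$.

Let $n_e$ encode the initial configuration on input $e$. If $e\in X_\epsilon$, the orbit of $n_e$ reaches a fixed point of $f_\epsilon$. Otherwise the orbit never repeats, and the component of $n_e$ in the graph with edges $n\to f_\epsilon(n)$ is a tree. Indeed, each vertex has at most one outgoing edge, so any cycle would be directed and would attract its whole component.

### 4.2 Simulation in hyperbolic groups

List $m_1,\dots,m_r,l_1,\dots,l_r$ as $\mu_1,\dots,\mu_{2r}$, and choose $d>2r$ divisible by all of them. Let $N=F(a,b,c)$, and let $\theta$ be an atoroidal automorphism of $N$. After passing to a power, assume that $\theta$ acts trivially on $H_1(N;\mathbb Z/d)$. The group
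$$M=\langle N,x\mid g^x=\theta(g),\ g\in N\rangle$$
is torsion-free hyperbolic [Bri]. The exponent sum of $x$, and those of $a,b,c$ modulo $d$, are well defined on $M$. Put
$$B=M*\langle z\rangle,\qquad w_j=x^{\mu_j}ab^j,\qquad V_j=\langle w_j,zc^j\rangle\quad(1\le j\le2r).$$

**Lemma 4.1.** *The $V_j$ are free of rank two and quasi-convex, and they form a malnormal family in $B$.*

*Proof.* The first two claims follow from $B=M*\langle zc^j\rangle$.

If $w_j=g^k$, then $k$ divides $\mu_j$, hence $d$. The exponent sum of $a$ shows that $k$ is invertible modulo $d$, so $k=\pm1$. Exponent sums also show that $w_i$ is not conjugate to $w_j^{\pm1}$ for $i\ne j$. Thus the $\langle w_j\rangle$ form a malnormal family in $M$. The cosets $c^j\langle w_j\rangle$ are pairwise disjoint, by the exponent sum of $c$.

Consider the tree with vertices $gM$ and edges $g\in B$, where the edge $g$ joins $gM$ to $gzM$. The edges belonging to $V_j$ form a $V_j$-invariant subtree $Y_j$, with one orbit of vertices. If $g,g'$ are distinct adjacent edges of $Y_j$, then $g^{-1}g'$ is, up to inversion, one of
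$$w_j^k\ \ (k\ne0),\qquad zc^jw_j^kc^{-j}z^{-1}\ \ (k\ne0),\qquad zc^jw_j^k .$$
By the preceding paragraph, this element determines $j$. So if $Y_i$ and $gY_j$ share two adjacent edges, then $i=j$ and $g\in V_j$.

Now let $1\ne h\in V_i\cap gV_jg^{-1}$. If $h$ is hyperbolic, its axis lies in both $Y_i$ and $gY_j$, and we are done. If $h$ is elliptic, its unique fixed vertex lies in both. After changing $g$ within $V_igV_j$, we may assume that this vertex is $M$ and that $g\in M$. Malnormality of the family $\langle w_j\rangle$ then finishes the proof. ∎

Let $(u_i,v_i)$ be the basis $(w_i,zc^i)$ of $V_i$ conjugated by $x^{\alpha_i}$. Let $(u_i',v_i')$ be the corresponding basis of $V_{r+i}$ conjugated by $x^{\beta_i}$. Write $U_i,U_i'$ for the subgroups they generate, and define
$$\Lambda_\epsilon=\langle B,t_1,\dots,t_r\mid u_i^{t_i}=u_i',\ v_i^{t_i}=v_i'\rangle .$$
By Lemma 4.1 and the combination theorem, $\Lambda_\epsilon$ is torsion-free hyperbolic.

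Put $z_n=z^{x^n}$, and let $L$ be the free group $N*F(y,t_1,\dots,t_r)$. Define $\lambda_{n,\epsilon}:L\to\Lambda_\epsilon$ by $y\mapsto z_n$, fixing the other generators.

**Lemma 4.2.** *The map $\lambda_{n_e,\epsilon}$ is injective if and only if $e\notin X_\epsilon$.*

*Proof.* The kernel of the exponent sum of $x$ on $B$ is $B_0=N*F(z_n:n\in\mathbb Z)$. The intersections $U_i\cap B_0$ and $U_i'\cap B_0$ are freely generated, respectively, by
$$v_{i,k}=v_i^{u_i^k}\in Nz_{\alpha_i+m_ik}N,\qquad v'_{i,k}=(v_i')^{(u_i')^k}\in Nz_{\beta_i+l_ik}N\qquad(k\in\mathbb Z).$$
Thus each edge $n\to n'$ of the graph of $f_\epsilon$ corresponds to a relation $v_{i,k}^{t_i}=v'_{i,k}$, which has the form
$$t_i^{-1}g_1z_ng_2t_i=g_3z_{n'}g_4,\qquad g_1,\dots,g_4\in N. \tag{1}$$
Relation (1) shows that $\lambda_{n',\epsilon}$ is $\lambda_{n,\epsilon}$ precomposed with an automorphism of $L$. If $n=n'$, it gives a non-trivial element of the kernel. Hence $\lambda_{n_e,\epsilon}$ is not injective when $e\in X_\epsilon$.

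Suppose $e\notin X_\epsilon$. Let $\Omega$ be the tree component of $n_e$, and put $J=N*F(z_n:n\in\Omega)$. For fixed $i$, replacing each $z_{\alpha_i+m_ik}$ by $v_{i,k}$ gives a new free basis of $B_0$. Both $J$ and $U_i\cap B_0$ are generated by subsets of this basis. Therefore
$$J\cap U_i=\langle v_{i,k}:\alpha_i+m_ik\in\Omega\rangle,\qquad\text{and likewise}\qquad J\cap U_i'=\langle v'_{i,k}:\beta_i+l_ik\in\Omega\rangle .$$
As $\Omega$ is a component, $t_i$ conjugates the first group onto the second. By Britton's lemma, $\langle J,t_1,\dots,t_r\rangle$ is the HNN extension of $J$ over these subgroups. Its defining relations are the relations (1), one for each edge of $\Omega$.

Since $\Omega$ is a tree, these relations can be used, in order of distance from $n_e$, to eliminate every $z_n$ except $z_{n_e}$. No relation remains, so the group is free on $a,b,c,z_{n_e},t_1,\dots,t_r$. ∎

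### 4.3 Groups with two candidate embeddings

The proof above also shows that $N\cap U_i=1$. It follows that no two of $a,b,c,z,t_1,\dots,t_r$ commute in $\Lambda_\epsilon$. By the usual ping-pong argument, for a sufficiently large $p\geq 2$ the groups
$$E_1=\langle a^p,b^p,c^p,z^p\rangle,\qquad E_2=\langle a^p,b^p,c^p,t_1^p,\dots,t_r^p\rangle$$
are free on the displayed generators and quasi-convex, in both $\Lambda_0$ and $\Lambda_1$.

Let $R$ be the fundamental group of a closed hyperbolic 3-manifold with trivial isometry group [Koj]. It has three properties that we need.

- **Every injective endomorphism of $R$ is inner.** The image has finite index by homological dimension, and index one by volume. Mostow rigidity then applies.
- **Every action of $R$ on a tree, without inversions and with free edge stabilizers, fixes a vertex.** Otherwise all vertex stabilizers have infinite index, and the Mayer–Vietoris sequence gives $H_3(R;\mathbb Z/2)=0$.
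- **$R$ contains malnormal quasi-convex free subgroups of every finite rank.** Rank two is [Kap, Theorem C], and $F_2$ contains malnormal subgroups of every finite rank.

Identify the abstract free product $E_1*E_2$ with such a subgroup of $R$. Take copies $R_1,R_2$ of $R$ and define
$$\Gamma_\epsilon=R_1*_{E_1}\Lambda_\epsilon*_{E_2}R_2,\qquad \Gamma=\Gamma_0*\Gamma_1*\mathbb Z,\qquad G_e=R_1*_{E_1}L*_{E_2}R_2 .$$
In $G_e$, the group $E_2$ embeds in $L$ in the evident way. The group $E_1$ embeds by $z^p\mapsto y^p$ and by $\theta^{n_e}$ on $a^p,b^p,c^p$.

Since $E_i$ is malnormal in $R_i$, the splittings of $\Gamma_\epsilon$ and $G_e$ are acylindrical. So all these groups are torsion-free hyperbolic. Presentations of the $G_e$ are computable from $e$, and their numbers of generators and relators do not depend on $e$.

Define $\psi_{e,\epsilon}:G_e\to\Gamma_\epsilon$ to be $\lambda_{n_e,\epsilon}$ on $L$, the identity on $R_2$, and conjugation by $x^{n_e}$ on $R_1$. The group $\Gamma_\epsilon$ is also the amalgam of $R_1^{x^{n_e}}$, $\Lambda_\epsilon$ and $R_2$, and the image of $L$ contains both its edge groups. Normal forms and Lemma 4.2 therefore give
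$$\psi_{e,\epsilon}\text{ is injective}\iff e\notin X_\epsilon. \tag{2}$$
Since $X_0\cap X_1=\emptyset$, every $G_e$ embeds in $\Gamma$.

**Lemma 4.3.** *Every embedding $\phi$ of $G_e$ into an ICE $H$ of $\Gamma$ is conjugate in $H$ to $\psi_{e,0}$ or $\psi_{e,1}$.*

*Proof.* Abelian subgroups of $R$ are cyclic. So the fixed point property conjugates $\phi(R_i)$ successively into $\Gamma$, into some $\Gamma_\epsilon$, and into one of $R_1,R_2,\Lambda_\epsilon$. The last is impossible, since $\Lambda_\epsilon$ is built from free groups by splittings over free groups. Hence $\phi|_{R_i}$ is conjugate to the identification of $R_i$ with some $R_j\le\Gamma_\epsilon$.

We claim that $j=i$. A basis element $g$ of $E_i$ is a $p$-th power in $G_e$. By malnormality, it is not a proper power in $R$, and for $j\ne i$ it is not conjugate in $R$ into $E_j$. If $j\ne i$, its copy in $R_j$ thus fixes a single vertex of the tree of $\Gamma_\epsilon$. Any root in $\Gamma_\epsilon$ fixes that vertex too, so this copy has no $p$-th root in $\Gamma_\epsilon$. It has none in $H$ either, because $H$ retracts onto $\Gamma_\epsilon$. This contradiction proves the claim.

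Conjugate $\phi$ so that it is the identity from $R_2$ to $R_2\le\Gamma_\epsilon$. By uniqueness of roots, $\phi$ sends $a,b,c,t_1,\dots,t_r$ to the elements of $\Gamma_\epsilon$ with the same names.

On $R_1$, the map $\phi$ is the identification with $R_1\le\Gamma_{\epsilon'}$, followed by conjugation by some $h\in H$. It sends $a^p,b^p\in E_1$ to $(a^p)^{x^{n_e}},(b^p)^{x^{n_e}}\in\Gamma_\epsilon$. Retracting onto $\Gamma_\epsilon$ shows that $\epsilon'=\epsilon$. Then $hx^{-n_e}$ centralizes the non-commuting elements $a^p$ and $b^p$, so $h=x^{n_e}$. Finally $\phi(y)^p=z_{n_e}^p$, so $\phi(y)=z_{n_e}$. ∎

### 4.4 The finite list is necessary

**Theorem 4.4.** *There are a torsion-free hyperbolic group $\Gamma$ and a computable sequence of presentations of hyperbolic groups $G_e$, with fixed numbers of generators and relators, such that every finite free product of the $G_e$ embeds in $\Gamma$ and the following hold.*

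1. *No algorithm computes from $e$ an embedding of $G_e$ into an ICE of $\Gamma$.*
2. *Suppose an algorithm returns, for each $G=G_{e_1}*\dots*G_{e_m}$, a finite list of homomorphisms from $G$ to ICEs of $\Gamma$ that includes an embedding. Then for every $m$, its list has at least $2^m$ entries for some $e_1,\dots,e_m$.*

*Both statements also hold for $\Gamma$-homomorphisms defined on the groups $\Gamma*G$, which are discriminated by their retractions onto $\Gamma$.*

*Proof.* Take the groups of §4.3. Their free products embed in $\Gamma$, because the conjugates of $\Gamma_0*\Gamma_1$ by powers of a generator of the factor $\mathbb Z$ generate their free product.

Let $\phi$ be a homomorphism from $G_e$ to an ICE $H$. Define its *type* $\tau(\phi)$ to be $0$ if $\phi(a)$ survives the natural retraction $H\to\Gamma\to\Gamma_0$, and $1$ otherwise. The type is computable. By Lemma 4.3 and (2),
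$$\phi\text{ injective}\ \Longrightarrow\ e\notin X_{\tau(\phi)}. \tag{3}$$

Fix an algorithm as in statement 2, and fix $m$. By the $m$-fold recursion theorem, there are indices $e_1,\dots,e_m$ such that $\kappa_{e_j}$ behaves as follows on every input.

> Run the algorithm on $G_{e_1}*\dots*G_{e_m}$. For each map in its list, compute the vector of types of its restrictions to the $m$ factors. If some vector in $\{0,1\}^m$ does not occur, take the first such vector $v$ and output $1-v_j$.

The algorithm halts on this input. If its list has fewer than $2^m$ entries, then $v$ exists and $e_j\in X_{1-v_j}$ for every $j$. By (3), every embedding has type vector $v$. So the list contains no embedding, a contradiction. This proves statement 2, and the same argument with $m=1$ proves statement 1.

Finally, $\Gamma*G$ embeds over $\Gamma$ into $\Gamma*\mathbb Z$, hence into an ICE by Lemma 1.1. So it is discriminated by its retractions. Any $\Gamma$-embedding of it restricts to an embedding of $G$, and both lower bounds carry over. ∎

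An oracle has *PA degree* if it computes a complete consistent extension of Peano arithmetic. Equivalently, it computes a function $g:\mathbb N\to\{0,1\}$ with $e\notin X_{g(e)}$ for all $e$ [JS].

**Corollary 4.5.** *An oracle can compute an embedding into an ICE of $\Gamma$ for every toral group $\Gamma$ and every finitely presented fully residually $\Gamma$ group if and only if it has PA degree. Necessity already holds for the fixed group $\Gamma$ and the inputs $G_e$ of Theorem 4.4.*

*Proof.* Necessity follows from (3).

For sufficiency, take the list $\phi_1,\dots,\phi_n$ from Theorem 3.7. Non-injectivity of $\phi_i$ is semi-decidable: search for a word killed by $\phi_i$ but not by some $\phi_j$. So the statements "$\phi_1$ is not injective" and "none of $\phi_2,\dots,\phi_n$ is injective" are semi-decidable, and at most one of them is true.

Number these statements $0$ and $1$. Compute an index $e$ such that $\kappa_e(e)$ is the number of the true statement, and is undefined if neither is true. Then statement $g(e)$ is false. We have either found an embedding or shortened the list, and induction finishes the proof. ∎
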